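\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EO}{\mathbb{E}_O}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Nearly Optimal Quantum String Commitment from Every Irreducible Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a group covariant quantum string commitment protocol can go beyond
the classical bound $a+b\ge n$.
First we observe that, in dimension $d$, the advantage $n-a-b$ is at most
$\log d-(1-\gamma)\log e+o(1)$, where $\gamma$ is Euler's constant.
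Then we prove that every irreducible representation of every finite group comes within
$1+o(1)$ bits of this limit: the orbit of a random state has expected accessible
information at most $1+(1-\gamma)\log e+o(1)\approx1.61$ bits.
This constant is attained by the Pauli groups.
The extra bit disappears under a condition on commutators, which holds for the symmetric
groups and the nonabelian finite simple groups.
For these groups the optimal advantage is thus found up to $o(1)$.
\end{abstract}

\maketitle

\section{Introduction}
A commitment lets Alice fix a piece of data now and disclose it to Bob later.
Quantum mechanics cannot make a commitment both perfectly concealing and perfectly
binding \cite{Lo,Mayers}, but it does allow the weaker task of quantum string commitment
(QSC) \cite{Kent,Buhrman}.
There Alice commits to $n$ bits, keeps $a$ bits of freedom, and leaks $b$ bits of
accessible information.
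Classically $a+b\ge n$, so the {\it advantage} $\Delta:=n-a-b$ measures what is gained.

Buhrman et al.\ \cite{Buhrman} used random bases to reach $a=4\log n+O(1)$ and $b=4$.
Fawzi, Hayden and Sen \cite{Fawzi} improved the underlying locking schemes and gave
efficient ones with $a=O(\log n)$.
These constructions are not tied to a prescribed symmetry.
Tsurumaru \cite{Tsurumaru} studied protocols whose states form an orbit of an irreducible
representation.
He computed their binding exactly, showed that a suitable orbit has $\Delta>0$, and asked
which groups and representations give strong security.
His theorem gives no lower bound on the size of $\Delta$, and in his example $b$ grows
linearly with $n$.

The missing ingredient is a bound on the accessible information of an orbit.
A pure-state orbit leaks at least the subentropy of the maximally mixed state, which tends
to $(1-\gamma)\log e\approx0.61$ bits \cite{JRW}.
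Exact values are known for some very symmetric orbits \cite{Davies,HS,Hoggar}, and
dimension-free upper bounds hold for $t$-designs with $t\ge2$ \cite{DallArno}.
Irreducibility, however, only guarantees a $1$-design.
Orbits of a random vector have been analyzed in compressed sensing \cite{KMR}, but for a
different property, restricted isometry.
We know of no earlier dimension-free bound that covers all irreducible representations.

In this paper we prove such a bound.
Every irreducible representation of dimension $d$ gives a protocol with $a=n-\log d$ and
$b\le1.61+o(1)$, and its advantage is within $1+o(1)$ bits of the best possible.
When the character is small on typical commutators, $b$ drops to the optimal value
$(1-\gamma)\log e+o(1)$.
With mixed states of slowly growing rank, every representation even achieves $b=o(1)$.
All error terms are uniform in the group.

\section{Quantum String Commitment}
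\subsection{Description of Protocol}
We use the basic scheme of Ref.~\cite{Tsurumaru}.
Alice's label $x$ is uniform on a set of size $2^n$.
\begin{itemize}
\item ({\it Commit Phase}) Alice prepares $|\psi_x\rangle\in H_A\otimes H_B$ and hands over
$H_B=\mathbb C^d$. Bob then holds $\rho_x=\Tr_A|\psi_x\rangle\langle\psi_x|$.
\item ({\it Reveal Phase}) Alice announces $x$ and hands over $H_A$. Bob tests the joint
state with the projector onto $|\psi_x\rangle$.
\end{itemize}

\subsection{Security Requirements}
The criteria are those of Ref.~\cite{Buhrman}. Throughout, $\log$ has base two.
\begin{definition}[Concealing Condition]
The protocol is $b$-concealing when the accessible information $I_{\rm acc}$ of the uniform
ensemble $\{\rho_x\}$ does not exceed $b$.
\end{definition}
\begin{definition}[Binding Condition]
The protocol is $a$-binding when, after any commit phase, Alice's probabilities
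$\tilde p_x$ of opening $x$ successfully obey $\sum_x\tilde p_x\le2^a$.
\end{definition}
In the advantage $\Delta=n-a-b$ we take the least valid $a$ and $b$.

\section{Group Covariant Protocol}
\subsection{Binding and Secrecy}
Let $D$ be an irreducible unitary representation of a finite group $G$ on $H_B$.
A protocol is {\it covariant} if the $\rho_x$ run through an orbit
$\{D(g)\rho_0D(g)^\dagger\}$, each state occurring equally often.
We do not require $n$ to be an integer. (If long bit strings are spread as evenly as
possible over the orbit, the advantage converges to the value considered here.)

We need two known formulas.
By Theorem 1 of Ref.~\cite{Tsurumaru}, the least binding parameter is
\begin{equation}
a=n-\log d+S_{1/2}(\rho_0),\qquad S_{1/2}(\rho_0)=2\log\Tr\sqrt{\rho_0}.
\label{eq:binding}
\end{equation}
By Lemma 6 of Davies \cite{Davies}, $I_{\rm acc}=W(\rho_0)\log e$, where
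\begin{equation}
W(\rho_0):=\max_{|\varphi|=1}\E_g\,X\ln X,\qquad
X:=d\,\langle\varphi|D(g)\rho_0D(g)^\dagger|\varphi\rangle ,
\label{eq:W}
\end{equation}
and $g$ is uniform on $G$. Note that $\E_gX=1$ and $W\le\ln d$.
We define $W$ by the same formula for compact groups, using Haar measure.

\subsection{Upper Bound on the Advantage}
We recall some facts on the subentropy $Q$, in nats, from Ref.~\cite{JRW}.
It is a concave function of $\rho$, depends only on the nonzero eigenvalues, and obeys
$Q\log e\le S$, where $S$ is the von Neumann entropy. On the maximally mixed state it equals
\[
Q_d=\ln d-\sum_{k=2}^d\frac1k,\qquad 0\le1-\gamma-Q_d\le\frac1{2d}.
\]
Finally, the average of $X\ln X$ over Haar random $\varphi$ is $Q_d-Q(\rho_0)$.
Since a maximum is at least an average,
\begin{equation}
W(\rho_0)\ge Q_d-Q(\rho_0).
\label{eq:JRW}
\end{equation}
Together with (\ref{eq:binding}) and $S\le S_{1/2}$, this gives the following limit.
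\begin{theorem}[Limit on the Advantage]\label{thm:limit}
Every covariant protocol in dimension $d$ satisfies $\Delta\le\log d-Q_d\log e$.
\end{theorem}

\subsection{Example: Pauli Encoding}\label{sec:pauli}
Some groups cannot reach this limit.
Let $G$ be the Pauli group on $m$ qubits, so that $d=2^m$.
Up to phases it consists of $d^2$ real orthogonal matrices $P$.
Of these, $d(d+1)/2$ are symmetric, and the rest form an orthogonal basis of the
antisymmetric matrices.

Let $u$ be a top eigenvector of $\rho_0$, with eigenvalue $1-p$.
Take $\varphi=\bar u$, a choice that also appears for the Hoggar states \cite{Hoggar}.
For a unit vector $z$, Parseval's identity gives
$\sum_{P^T=-P}|u^TPz|^2=d(1-|\langle u|z\rangle|^2)/2$.
So the distribution $X/d^2$ gives the antisymmetric matrices mass $p/2$, while the uniform
distribution gives them mass $(1-1/d)/2$.
Monotonicity of relative entropy yields
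\[
I_{\rm acc}\ge1-h_2(p/2)-\log(1+1/d),
\]
where $h_2$ is the binary entropy.
Also $S_{1/2}(\rho_0)\ge h_2(p/2)$, because $S\ge h_2(p)$ if $p\le1/2$ and $S\ge1$ otherwise.
Hence every Pauli covariant protocol obeys
\begin{equation}
\Delta\le\log\frac{d+1}{2}=\log d-1+o(1).
\label{eq:pauli}
\end{equation}

Next let $\rho_0=|\psi\rangle\langle\psi|$ with $\psi$ Haar random, and take $\varphi=\bar\psi$.
Then $X=d|\psi^TP\psi|^2$ vanishes for antisymmetric $P$.
A symmetric $P$ equals $V^TV$ for some unitary $V$, so $X$ is distributed as
$d|\sum_i\psi_i^2|^2$.
By the central limit theorem this converges in law to $2X_0$, where $X_0$ is exponential
with mean one. As $\E X_0\ln X_0=1-\gamma$, Fatou's lemma gives
\begin{equation}
\liminf_{m\to\infty}\E_\psi W\ge\tfrac12\E[2X_0\ln(2X_0)]=1-\gamma+\ln2 .
\label{eq:paulirandom}
\end{equation}

\section{Secrecy of Covariant Protocols}
We now show that a random orbit never does asymptotically worse than in this example.
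Define
\[
\kappa(D):=\frac1{d^2}\,\E_{g,k}\left|\Tr D(k^{-1}g^{-1}kg)\right|^2\in(0,1].
\]
The Pauli groups have $\kappa=1$. The letter $C$ denotes absolute constants, whose value may
change from line to line.
\begin{theorem}[Secrecy of a Random Orbit]\label{thm:main}
Let $D$ be an irreducible unitary representation of a compact group, of dimension $d\ge4$,
and let $\psi$ be a Haar random unit vector. Then
\[
\E_\psi W(|\psi\rangle\langle\psi|)\le1-\gamma+\min\{\ln2,\;C\kappa(D)^{1/12}\}
+\frac{C}{\log\log d}.
\]
\end{theorem}
By (\ref{eq:paulirandom}), the term $\ln2$ cannot be lowered.

The difficulty is that Bob chooses $\varphi$ after $\psi$ is fixed, and $\varphi$ has as many
degrees of freedom as $\psi$. A direct union bound over $\varphi$ is therefore too weak.
We instead rotate $\psi$ into an independent copy, as in the method of Maurey and
Pisier \cite{Pisier}.
Along this path, Bob's choice acts only through a small family of matrices.
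Its whole effect is to change the variance of a Gaussian by a factor between $0$ and $2$.

\subsection{Notation}
We may assume that $d$ exceeds a large absolute constant.
We replace $G$ by $G\times U(1)$, acting by $e^{i\vartheta}D(g)$, which changes neither $W$
nor $\kappa$.
Identify $\mathbb C^d$ with $\mathbb R^N$, where $N=2d$ and
$\ip{u}{y}={\rm Re}\langle u|y\rangle$.
Let $O=O_g$ be the orthogonal matrix representing a Haar random element, let $\EO$ be the
average over it, and let $O'$ be an independent copy.

For matrices, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Hilbert--Schmidt product and norm.
For functions of $O$, $\|\cdot\|_2$ is the $L^2$ norm.
Gaussian vectors are standard in $\mathbb R^N$. Put
\[
\ell=\ln N,\qquad\varepsilon=N^{-1/24},\qquad t_0=1/\ell,\qquad t_1=\sqrt{(\ln\ell)/2}.
\]
We write $\negl$ for any quantity bounded by $CN^{-\alpha}$ with an absolute $\alpha>0$.

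Schur orthogonality and the random phase give
\begin{equation}
\EO\ip{\varphi}{Ou}\ip{u'}{Oy}=\frac1N{\rm Re}\big(\langle\varphi|u'\rangle\langle y|u\rangle\big),
\qquad\text{so}\qquad
\EO\ip{u}{Oy}^2=\frac{|u|^2|y|^2}{N}.
\label{eq:iso}
\end{equation}
For a real $N\times N$ matrix $M$, there is a complex $d\times d$ matrix $\tilde M$ with
$\ip{M}{O_g}={\rm Re}\Tr\tilde M^\dagger D(g)$ and $\|\tilde M\|^2\le2\|M\|^2$. Hence
\begin{equation}
\EO\ip{M}{O}^2\le\frac2N\|M\|^2,\qquad\text{and by duality}\qquad
\|\EO\,hO\|^2\le\frac2N\|h\|_2^2 .
\label{eq:design}
\end{equation}
The central object is the following operator from $L^2$ to matrices, bilinear in $(\varphi,y)$:
\[
B(\varphi,y)h:=\EO\,h(O)\,(O^T\varphi)(Oy)^T,\qquad
B(\varphi,y)^*M=\ip{\varphi}{OMOy}.
\]

\subsection{Preliminary Estimates}
\begin{lemma}\label{lem:gauss}
Let $z=z(O)$ be a unit vector with $\EO zz^T=\II/N$, and let $\zeta$ be Gaussian.
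The operator $A:M\mapsto\ip{z}{MO\zeta}$, from matrices to $L^2$, satisfies
$(\E\|A\|_\op^\ell)^{1/\ell}\le C\sqrt{\ell/N}$.
The same holds with $O^T$ in place of $O$.
\end{lemma}
\noindent{\it Proof.}
Write $A=\sum_i\zeta_iA_i$. All ranges lie in the span of the $N^3$ functions $z_kO_{ij}$.
We have $\sum_i\|A_iM\|_2^2=\EO|M^Tz|^2=\|M\|^2/N$, and by (\ref{eq:design}),
\[
\sum_i\|A_i^*h\|^2=\sum_k\|\EO\,hz_kO\|^2\le\frac2N\|h\|_2^2 .
\]
For $d_1\times d_2$ matrices, Theorem 1.5 of Ref.~\cite{Tropp} states that
$\Pr(\|A\|_\op\ge u)\le(d_1+d_2)e^{-u^2/2v}$, where $v$ is the larger of the norms of
$\sum A_i^*A_i$ and $\sum A_iA_i^*$.
Here this is at most $2N^3e^{-Nu^2/4}$, and integration gives the claim.
The last statement holds because $O^T$ has the same law as $O$. $\square$

\medskip
Call $y\in\mathbb R^N$ {\it good} if
\begin{equation}
\|\ip{Oy}{MOy}-\Tr M\|_2\le C_0\sqrt\ell\,\|M\|\quad\text{for all }M.
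\label{eq:good}
\end{equation}
For a suitable absolute $C_0$, a Gaussian $y$ is good with probability at least $1-N^{-10}$.
To see this, note that the function on the left is $\ip{O(yy^T-\II)O^T}{M}$.
With $y'$ an independent copy,
\[
yy^T-\II=\E_{y'}(\zeta\zeta'^T+\zeta'\zeta^T),\qquad\zeta,\zeta'=(y\pm y')/\sqrt2 ,
\]
and $\zeta,\zeta'$ are independent Gaussians.
Apply Jensen's inequality and Lemma \ref{lem:gauss} with $z=O\zeta'/|\zeta'|$.
The best constant in (\ref{eq:good}) then has $\ell$-th moment at most $(C\sqrt\ell)^\ell$,
and Markov's inequality gives the stated probability.

Taking $M=\II$ and $M=uu^T$ in (\ref{eq:good}), we find for good $y$
\begin{equation}
|y|^2/N=1+\negl,\qquad\EO\ip{u}{Oy}^4\le C\ell|u|^4 .
\label{eq:four}
\end{equation}
In particular $|y|\le2\sqrt N$. For $|\varphi|=1$ and $|h|\le1$, Cauchy--Schwarz and
(\ref{eq:iso}) then give
\begin{equation}
\|B(\varphi,y)\|_\op\le2,\qquad\|B(\varphi,y)h\|_\op\le2/\sqrt N,\qquad\|B(\varphi,y)h\|\le2 .
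\label{eq:flat}
\end{equation}

The first half of the next proof is Lata{\l}a's Gaussian perturbation argument \cite{Latala}.
Let ``clip'' denote truncation of a function to $[-1,1]$.
\begin{lemma}\label{lem:net}
Let $\varphi$ range over unit vectors and $y$ over good vectors. The sets
\[
\{B(\varphi,y)h:\ |h|\le1\}\qquad\text{and}\qquad
\{{\rm clip}(B(\varphi,y)^*M):\ \|M\|\le2\}
\]
contain $\varepsilon$-nets $\mathcal J$ and $\mathcal C$, for the norms $\|\cdot\|$ and
$\|\cdot\|_2$ respectively, each of size at most $\exp(CN^{3/4})$.
\end{lemma}
\noindent{\it Proof.}
Perturb $(\varphi,y)$ to $Y=(\varphi+N^{-3/8}\zeta,\ y+N^{1/8}\zeta')$, with independent
Gaussians. By bilinearity and Lemma \ref{lem:gauss},
\[
\E\|B(Y)-B(\varphi,y)\|_\op\le
N^{-3/8}\E\|B(\zeta,y)\|_\op+N^{1/8}\E\|B(\varphi,\zeta')\|_\op
+N^{-1/4}\E\|B(\zeta,\zeta')\|_\op\le C\sqrt\ell\,N^{-1/4}.
\]
So the set $\{Y:\|B(Y)-B(\varphi,y)\|_\op<\varepsilon/20\}$ has probability at least $1/2$.
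Let $\mu$ be the law of $Y$ when $(\varphi,y)=0$.
The density of $Y$ with respect to $\mu$ has second moment
$\exp(N^{3/4}+N^{-1/4}|y|^2)\le\exp(5N^{3/4})$.
By Cauchy--Schwarz the set has $\mu$-measure at least $\frac14\exp(-5N^{3/4})$.
These sets are disjoint for $\varepsilon/10$-separated operators.
Hence the operators $B(\varphi,y)$ have an $\varepsilon/10$-net, in operator norm, of size at
most $4\exp(5N^{3/4})$.

Each $B=B(\varphi,y)$ is also close to an operator of low rank.
Put $K_\varphi=\ip{O^T\varphi}{O'^T\varphi}$, so that $\E K_\varphi^4\le\E K_\varphi^2=1/N$.
By (\ref{eq:four}),
\[
\Tr(B^*B)^2=\E_{O,O'}K_\varphi^2\ip{Oy}{O'y}^2\le N^{-1/2}(C\ell N^2)^{1/2}\le C\sqrt{\ell N}.
\]
Thus at most $k=C\sqrt\ell\,N^{2/3}$ singular values exceed $\varepsilon/10$.
The image of a ball of radius two under $B$ or $B^*$ is therefore covered by
$(C/\varepsilon)^k\le\exp(CN^{3/4})$ balls of radius $3\varepsilon/10$.
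Clipping does not increase distances, so both sets are covered by $\exp(CN^{3/4})$ balls of
radius $\varepsilon/2$. Moving the centers into the sets at most doubles the radius. $\square$

\begin{lemma}\label{lem:comm}
For every matrix $\Lambda$ and function $h$,
$\|\EO\,h\,O\Lambda O\|\le2\kappa^{1/12}\|\Lambda\|\,\|h\|_2$.
\end{lemma}
\noindent{\it Proof.}
Let $\|\Lambda\|=1$ and $L=\kappa^{-1/12}$, and write $\Theta_\Lambda h=\EO\,hO\Lambda O$.
Split the singular value decomposition as $\Lambda=\Lambda_1+\Lambda_2$, with
$\|\Lambda_1\|_\op\le L/\sqrt N$ and $\Lambda_2=\Lambda_2\Pi$ for a projector $\Pi$ of rank
at most $N/L^2$. By (\ref{eq:iso}),
\[
\EO\ip{M}{O\Lambda_2O}^2\le\EO\|MO^T\Pi\|^2\le\|M\|^2/L^2 ,
\]
so $\|\Theta_{\Lambda_2}\|_\op\le1/L$.
For the other part, write $O=O_g$ and $O'=O_{kg}$. Then
\[
\|\Theta_{\Lambda_1}\|_\op^4\le\E_{O,O'}\ip{O\Lambda_1O}{O'\Lambda_1O'}^2
=\E_{k,g}\ip{M_k}{O_{g^{-1}kg}}^2,\qquad M_k=\Lambda_1O_k^T\Lambda_1^T,
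\]
and $\|\tilde M_k\|^2\le2L^2/N=L^2/d$.
Fix $k$. The second moment operator of the random matrix $D(g^{-1}kg)$ has
Hilbert--Schmidt norm $(\E_g|\Tr D(k^{-1}g^{-1}kg)|^2)^{1/2}$, which bounds its operator norm.
Averaging over $k$ with Jensen's inequality gives
$\|\Theta_{\Lambda_1}\|_\op^4\le(L^2/d)\,d\sqrt\kappa=\kappa^{1/3}$. $\square$

\subsection{Linearizing Bob's Choice}
Fix $t\in[t_0,t_1]$, a good vector $y$, and a real function $w(O)$ with $|w|\le1$.
For a unit vector $\varphi$, put $F=\ip{\varphi}{Oy}$ and
\begin{equation}
v(\varphi)=\EO\,w\sin(tF)\,O^T\varphi,\qquad J(\varphi)=B(\varphi,y)[w\cos(tF)].
\label{eq:v}
\end{equation}
The next lemma says that, when tested against a Gaussian vector, $v(\varphi)$ may be replaced
by a linear function of $\varphi$.
Controlling the Gaussian width of a set of gradients is a theme of Ref.~\cite{Eldan}, and
bounding the bias of a choice by mutual information follows Ref.~\cite{Russo}.
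\begin{lemma}\label{lem:lin}
Fix $J_0\in\mathcal J$, and let $\mathcal U$ be the set of vectors
$u(\varphi)=v(\varphi)-tJ_0\varphi$ with $\|J(\varphi)-J_0\|\le\varepsilon$.
These vectors have length at most $4t/\sqrt N$. If $\mathcal U$ is nonempty and $\eta$ is
Gaussian, then
\[
\E\sup_{u\in\mathcal U}\ip{u}{\eta}\le Ct^2/\sqrt\ell+\negl .
\]
\end{lemma}
\noindent{\it Proof.}
By (\ref{eq:iso}), $|v|\le\|tF\|_2/\sqrt N\le2t/\sqrt N$. With (\ref{eq:flat}) this gives the
bound on the length.

We first estimate $u(\varphi)$ from noisy data.
Let $\sigma^2=\ell/(16t^2N)$ and $\tau=t^2\sigma^2|y|^2$, so that $e^\tau\le N^{1/4}$.
Let $Y=(Y_1,Y_2)$ with $Y_j=\varphi+\sigma\zeta_j$ and independent Gaussians $\zeta_j$. Define
\[
\tilde u(Y)={\rm Im}\,\EO\,w\,e^{it\ip{Y_1}{Oy}+\tau/2}\,O^TY_2-tJ_0Y_1 .
\]
Write $e^{it\sigma\ip{\zeta_1}{Oy}+\tau/2}=1+it\sigma\ip{\zeta_1}{Oy}+\beta_O$.
A Gaussian integral gives $\E\beta_O=0$ and
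\[
\E\,\beta_O\overline{\beta_{O'}}=e^{\tau K}-1-\tau K\in[0,e^\tau K^2],\qquad
K=\ip{Oy}{O'y}/|y|^2 .
\]
Expanding $\tilde u$, we obtain
\[
\tilde u(Y)-u(\varphi)=t\sigma(J(\varphi)-J_0)\zeta_1
+{\rm Im}\,\EO\,we^{itF}\beta_O\,O^T\varphi
+\sigma\Big({\rm Im}\,\EO\,we^{it\ip{Y_1}{Oy}+\tau/2}O^T\Big)\zeta_2 .
\]
All three terms have mean zero. Their mean square lengths are at most
\[
t^2\sigma^2\varepsilon^2,\qquad
e^\tau\E_{O,O'}K^2|K_\varphi|\le Ce^\tau\sqrt\ell\,N^{-3/2},\qquad
2\sigma^2e^\tau/N .
\]
For the second we used $\E K^4\le C\ell/N^2$, from (\ref{eq:four}), and $\E K_\varphi^2=1/N$.
For the third we used (\ref{eq:design}).

It suffices to treat finite subsets of $\mathcal U$.
Let $\varphi=\varphi(\eta)$ attain the maximum, and form $Y$ with noise independent of $\eta$.
Comparing the law of $Y$ given $\eta$ with the centered Gaussian of the same covariance gives
$I(\eta;Y)\le1/\sigma^2$ nats.
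A law with mean $m$ has relative entropy at least $|m|^2/2$ with respect to the standard
Gaussian. So $m(Y)=\E[\eta|Y]$ satisfies $\E|m(Y)|^2\le2/\sigma^2$.
Since $\tilde u$ is unbiased,
\[
\E\ip{u(\varphi)}{\eta}=\E\ip{\tilde u(Y)}{m(Y)}
\le\frac{\sqrt2}{\sigma}\left(\frac{4t}{\sqrt N}+t\sigma\varepsilon
+C\ell^{1/4}N^{-5/8}+C\sigma N^{-3/8}\right).
\]
Inserting $1/\sigma=4t\sqrt{N/\ell}$ proves the lemma. $\square$

\subsection{Gaussian Mixtures}
\begin{proposition}\label{prop:mix}
Let $\xi$ be Gaussian. There are a set $\Omega$ of good vectors with
$\Pr(\xi\in\Omega)\ge1-N^{-2}$, and functions $R_t(\xi)\ge0$ with
$\E R_t\le Ct^3\ell^{-1/4}$, such that the following holds.
For every $\xi\in\Omega$ and every unit vector $\varphi$ there is a function $c(O)$ with
\begin{equation}
|c|\le1,\qquad|\EO c|\le\negl,\qquad\EO c^2\le C\kappa^{1/12}+\negl,
\label{eq:c}
\end{equation}
and, for all $t\in[t_0,t_1]$,
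\begin{equation}
\left|\EO\cos(t\ip{\varphi}{O\xi})-\EO\,e^{-t^2(1+c)/2}\right|\le R_t(\xi).
\label{eq:mix}
\end{equation}
\end{proposition}
\noindent{\it Proof. Step 1: the set $\Omega$.}
Let $\mathcal A$ consist of the matrices $J^T$ and $\EO\,c'OJO$, for $J\in\mathcal J$ and
$c'\in\mathcal C$.
There are at most $\exp(CN^{3/4})$ of them, and each has operator norm at most $2/\sqrt N$
and Hilbert--Schmidt norm at most $2$.
The Hanson--Wright inequality \cite{RV} states that
$|\ip{\xi}{M\xi}-\Tr M|\le C(\|M\|\sqrt u+\|M\|_\op u)$, except with probability $2e^{-u}$.
Apply it to $M=A^TA'$ with $u=CN^{3/4}$.
A union bound shows that, with probability at least $1-N^{-3}$,
\begin{equation}
|\ip{A\xi}{A'\xi}-\ip{A}{A'}|\le CN^{-1/8}=C\varepsilon^3
\qquad\text{for all }A,A'\in\mathcal A .
\label{eq:gram}
\end{equation}
By bilinearity this extends to the convex hull of $\pm\mathcal A$.
Let $\Omega$ be the set of good $\xi$ satisfying (\ref{eq:gram}).

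\smallskip\noindent{\it Step 2: the function $c$.}
Fix $\xi\in\Omega$ and $\varphi$.
Choose $\Lambda$ in $\mathcal K=\varepsilon^{-1}{\rm conv}(\pm\mathcal J)$ to minimize the
length of $\varphi_\perp=\varphi-\Lambda^T\xi$.
Then $\ip{\varphi_\perp}{\Lambda'^T\xi}\le\ip{\varphi_\perp}{\Lambda^T\xi}$ for all
$\Lambda'\in\mathcal K$.
Taking $\Lambda'=0$ shows that $|\Lambda^T\xi|^2+|\varphi_\perp|^2\le1$.
Taking $\Lambda'=\pm J/\varepsilon$ then shows that
$|\ip{\varphi_\perp}{J^T\xi}|\le\varepsilon$. With (\ref{eq:gram}) we obtain
\begin{equation}
\|\Lambda\|^2\le1+C\varepsilon,\qquad
|\ip{J}{\xi\varphi^T}-\ip{J}{\Lambda}|\le C\varepsilon\quad\text{for all }J\in\mathcal J .
\label{eq:Lambda}
\end{equation}

Put $c_*=B(\varphi,\xi)^*\Lambda=\ip{\varphi}{O\Lambda O\xi}$.
Then $c_*^2\le\ip{O\xi}{\Lambda^T\Lambda O\xi}$, and
$\|\Lambda^T\Lambda\|\le4/(\varepsilon\sqrt N)$.
By (\ref{eq:good}) and (\ref{eq:Lambda}), $\|(|c_*|-1)_+\|_2\le C\varepsilon$.
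Lemma \ref{lem:net} therefore provides $c\in\mathcal C$ with $\|c-c_*\|_2\le C\varepsilon$.

We check (\ref{eq:c}).
Equation (\ref{eq:iso}) gives $\|B(\varphi,\xi)1\|\le2|\xi|/N$, so
$\EO c_*=\ip{B(\varphi,\xi)1}{\Lambda}=\negl$.
Next, $A=\EO\,c\,O\Lambda O$ lies in $\varepsilon^{-1}{\rm conv}(\pm\mathcal A)$.
By (\ref{eq:gram}) and Lemma \ref{lem:comm},
\[
\EO c^2\le\ip{\varphi}{A\xi}+C\varepsilon\le(\|A\|^2+C\varepsilon)^{1/2}+C\varepsilon
\le C\kappa^{1/12}+\negl .
\]

\smallskip\noindent{\it Step 3: interpolation.}
Let $\xi'$ be an independent Gaussian, and let $s=t^2/2$. For $0\le\theta\le\pi/2$ put
\[
y_\theta=\xi\cos\theta+\xi'\sin\theta,\qquad
\eta_\theta=-\xi\sin\theta+\xi'\cos\theta,\qquad
w_\theta=e^{-s(1+c\sin^2\theta)}\le1,
\]
and $\Gamma(\theta)=\EO\,w_\theta\cos(t\ip{\varphi}{Oy_\theta})$.
The objects $\varphi$, $\Lambda$ and $c$ do not depend on $\xi'$.
Hence the left side of (\ref{eq:mix}) equals
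\begin{equation}
e^s\,|\Gamma(0)-\E_{\xi'}\Gamma(\pi/2)|
\le\ell^{1/4}\int_0^{\pi/2}\E_{\xi'}|\Gamma'(\theta)|\,d\theta .
\label{eq:path}
\end{equation}
Use (\ref{eq:v}) with $y=y_\theta$ and $w=w_\theta$, and let $h=w_\theta\cos(tF)$. Then
\begin{equation}
-\Gamma'(\theta)=t^2\sin\theta\cos\theta\,\EO[hc]+t\ip{v(\varphi)}{\eta_\theta}.
\label{eq:deriv}
\end{equation}
In all cases $|\Gamma'|\le t^2+t|\eta_\theta|$.

Suppose that $y_\theta$ is good, and pick $J_0\in\mathcal J$ with
$\|J(\varphi)-J_0\|\le\varepsilon$.
Let $Z_\theta$ be the supremum of $|\ip{u}{\eta_\theta}|$ over all the sets $\mathcal U$ of
Lemma \ref{lem:lin}, as $J_0$ ranges over $\mathcal J$ and the function $c$ in $w_\theta$
ranges over $\mathcal C$.
Then $\ip{v(\varphi)}{\eta_\theta}$ is within $Z_\theta$ of $t\ip{J_0\varphi}{\eta_\theta}$.
By (\ref{eq:Lambda}),
\begin{align*}
\ip{J_0\varphi}{\eta_\theta}
&=-\sin\theta\,\ip{J_0}{\xi\varphi^T}+\cos\theta\,\ip{J_0\varphi}{\xi'}\\
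&=-\sin\theta\,\ip{J(\varphi)}{\Lambda}+\cos\theta\,\ip{J_0\varphi}{\xi'}+\negl\\
&=-\sin\theta\cos\theta\,\EO[hc]-\sin^2\theta\,\EO[h\ip{\varphi}{O\Lambda O\xi'}]
+\cos\theta\,\ip{J_0\varphi}{\xi'}+\negl .
\end{align*}
The first term of the last line cancels the first term of (\ref{eq:deriv}).
The other two are negligible on average over $\xi'$, because
\[
\E_{\xi'}\|\ip{\varphi}{O\Lambda O\xi'}\|_2^2=\frac{\|\Lambda\|^2}{N},\qquad
\E_{\xi'}\max_{J\in\mathcal J}|\ip{J\varphi}{\xi'}|
\le\frac{2}{\sqrt N}\sqrt{2\ln(2|\mathcal J|)}\le CN^{-1/8}.
\]
Thus (\ref{eq:mix}) holds with a bound that does not depend on $\varphi$, namely
\[
R_t(\xi)=\ell^{1/4}\int_0^{\pi/2}\E_{\xi'}\Big[tZ_\theta\,1_{y_\theta\text{ good}}
+(t^2+t|\eta_\theta|)\,1_{y_\theta\text{ not good}}\Big]d\theta+\negl .
\]

Finally we average over $\xi$ as well, so that $y_\theta$ and $\eta_\theta$ become
independent Gaussians. The second term is negligible, as it is supported on an event of
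probability at most $N^{-10}$.
For fixed good $y_\theta$, the variable $Z_\theta$ is a maximum of at most
$2|\mathcal J||\mathcal C|$ functions $\sup_{u\in\mathcal U}\ip{u}{\pm\eta_\theta}$, each of
which is $4t/\sqrt N$-Lipschitz in $\eta_\theta$.
Gaussian concentration and Lemma \ref{lem:lin} give
\[
\E_{\eta_\theta}Z_\theta\le Ct^2/\sqrt\ell+\negl
+\frac{4t}{\sqrt N}\sqrt{2\ln(2|\mathcal J||\mathcal C|)}\le Ct^2/\sqrt\ell+\negl .
\]
Since $t\ge1/\ell$, the negligible terms are absorbed, and $\E R_t\le Ct^3\ell^{-1/4}$.
$\square$

\subsection{Proof of Theorem \ref{thm:main}}
Take $\psi=\xi/|\xi|$. The complement of $\Omega$ contributes at most $N^{-2}\ln d$, so let
$\xi\in\Omega$. Fix $\varphi$, and put $F=\ip{\varphi}{O\xi}$ and
$\nu=\EO F^2=|\xi|^2/N=1+\negl$.

Because of the random phase, $F^2=2\nu X\cos^2\vartheta$, with $X$ as in (\ref{eq:W}) and
$\vartheta$ uniform and independent of $X$.
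The square of a real Gaussian of variance $\nu$ has the same form, with the exponential
variable $X_0$ in place of $X$. A change of variables shows that for real $z$,
\[
4\int_0^\infty\left(\cos tz-1+\tfrac12t^2z^2\,1_{t\le1}\right)\frac{dt}{t^3}
=z^2\ln z^2+{\rm const}\cdot z^2 .
\]
Apply this to $F$ and to the Gaussian, and subtract the expectations. This gives
\begin{equation}
\nu\,\big(\E_gX\ln X-(1-\gamma)\big)
=4\int_0^\infty\left(\EO\cos tF-e^{-\nu t^2/2}\right)\frac{dt}{t^3}.
\label{eq:integral}
\end{equation}
For $t\le t_0$, Taylor's formula and (\ref{eq:four}) bound the bracket on the right by
$C\ell t^4$, so this range contributes at most $C/\ell$.
The range $t\ge t_1$ contributes at most $2/t_1^2=4/\ln\ell$.

On $[t_0,t_1]$ we replace $\nu$ by $1$ at negligible cost and use Proposition \ref{prop:mix}.
The resulting error $4\int_{t_0}^{t_1}R_t\,t^{-3}dt$ is independent of $\varphi$, and its
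expectation is at most $Ct_1\ell^{-1/4}\le C/\ln\ell$.
With $s=t^2/2$ we have $4t^{-3}dt=s^{-2}ds$, and it remains to integrate
$e^{-s}(\EO e^{-sc}-1)$ against this measure. For $|c|\le1$,
\[
e^{-sc}\le\cosh s-c\sinh s\qquad\text{and}\qquad e^{-sc}\le1-sc+c^2(e^s-1-s).
\]
The terms linear in $c$ are negligible by (\ref{eq:c}).
What is left is nonnegative, so we may extend the range of integration.
The two inequalities then give the two bounds
\[
\int_0^\infty\frac{(1-e^{-s})^2}{2s^2}\,ds=\ln2
\qquad\text{and}\qquad
\EO c^2\int_0^\infty\frac{1-(1+s)e^{-s}}{s^2}\,ds=\EO c^2\le C\kappa^{1/12}+\negl .
\]
All estimates are uniform in $\varphi$.
Maximizing (\ref{eq:integral}) over $\varphi$ and averaging over $\xi$ proves the theorem.
$\square$

\subsection{Resulting Protocols}
Some $\psi$ does at least as well as the average. With (\ref{eq:binding}) and Theorem
\ref{thm:limit}, this gives our main conclusion.
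\begin{corollary}\label{cor:main}
Every irreducible representation $D$ of a finite group, of dimension $d\ge4$, has a covariant
protocol with pure states such that
\[
a=n-\log d,\qquad b\le(1-\gamma)\log e+\min\{1,\;C\kappa(D)^{1/12}\}+\frac{C}{\log\log d}.
\]
Its advantage is within $1+o(1)$ of that of any covariant protocol in dimension $d$.
If $\kappa(D)\to0$, the optimal advantage for $D$ is $\log d-(1-\gamma)\log e+o(1)$.
\end{corollary}
By (\ref{eq:pauli}), the last statement fails for the Pauli groups, so it needs some
hypothesis. The one given is easy to check.
Decompose $D\otimes\bar D$ into irreducibles of dimension $d_\lambda$ and multiplicity
$m_\lambda$. An irreducible character has average $1/d_\lambda$ over commutators, so
$\kappa=d^{-2}\sum_\lambda m_\lambda/d_\lambda$.
Suppose that $G$ has $k$ one-dimensional characters and that its other irreducibles have
dimension at least $f$.
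The former occur at most once each, and $\sum m_\lambda d_\lambda=d^2$. Hence
$\kappa\le k/d^2+1/f^2$.
For the symmetric group on $m\ge5$ letters, $k=2$ and $f=m-1$.
For nonabelian finite simple groups, $k=1$, and $f\to\infty$ with the order of the group by
Jordan's theorem.
So in both families $\kappa\to0$ as $d\to\infty$, whichever representations are chosen.

For comparison, the tetrahedral protocol of Ref.~\cite{Tsurumaru} uses the Pauli orbit of a
product state on $n/2$ qubits. It has $a=n/2$ and $b=\frac n2\log\frac43$.
Corollary \ref{cor:main} keeps the group, the number of qubits and the value of $a$, and
lowers $b$ to at most $1.61+o(1)$.

Mixed states remove the remaining leakage at a small cost in binding.
\begin{corollary}
For $D$ as above and $2\le r\le d$, there is a covariant protocol with states of rank at most
$r$ such that
\[
a\le n-\log d+\log r,\qquad
b\le(1-\gamma-Q_r)\log e+C\left(\frac{\kappa(D)}{r^2}\right)^{1/12}+\frac{C}{\log\log d}.
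\]
In particular $b\le C(r^{-1/6}+1/\log\log d)$ for every $D$.
Conversely, every covariant protocol of rank at most $r$ has $b\ge(Q_d-Q_r)\log e$.
\end{corollary}
\noindent{\it Proof.}
Apply Theorem \ref{thm:main} to $G\times U(r)$, acting on $\mathbb C^d\otimes\mathbb C^r$ by
$D(g)\otimes V$. Its commutator parameter is $\kappa(D)/(r^2-1)$.
Take a vector $\psi$ meeting the bound, and let $\rho_0$ be its reduced state on $\mathbb C^d$.
For a test vector $\varphi\otimes e_1$, the variable $X$ is a product $X_1X_2$ of independent
variables of mean one.
Here $X_1$ is the variable of (\ref{eq:W}) for $\rho_0$, and $X_2=r|u_1|^2$ for a Haar random
unit vector $u\in\mathbb C^r$.
Since $\E X_2\ln X_2=Q_r$, we get $W(\rho_0)+Q_r\le W(|\psi\rangle\langle\psi|)$, which is the
bound on $b$. The bound on $a$ follows from (\ref{eq:binding}).
The converse follows from (\ref{eq:JRW}), as concavity gives $Q(\rho_0)\le Q_r$. $\square$

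\section{Summary}
We have shown that the best covariant protocol for any irreducible representation has
advantage between $\log d-1.61-o(1)$ and $\log d-(1-\gamma)\log e+o(1)$.
The upper value is reached whenever $\kappa\to0$, and so for all symmetric and nonabelian
finite simple groups.
For the Pauli groups it is not reached, and random orbits there show that the constant in
Theorem \ref{thm:main} is sharp.
As far as the advantage is concerned, the choice of representation in a given dimension is
therefore worth at most $1+o(1)$ bits.

Several questions remain.
The error term $1/\log\log d$ is probably far from the truth.
For the Pauli groups, the best value of $\log d-\Delta$ over all orbits is only located
between $1-o(1)$ and $1.61+o(1)$.
Our states are random, and we do not know how to prepare suitable ones efficiently.
Finally, a generic orbit has at least $d^2$ states, so our protocols have $a/n\ge1/2$ and do
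not replace those of Refs.~\cite{Buhrman,Fawzi} when a small $a/n$ is the goal.
It would be interesting to obtain equally good secrecy from orbits with large stabilizers.

\end{document}
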